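\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\m}{\mathcal}
\newcommand{\ff}{\mathcal F}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\E}{\mathbb E}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\codim}{codim}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Structure of $t$-Intersecting Families of Subspaces for All $n\ge 2k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ihringer and Kupavskii proved that, up to a small remainder, a $t$-intersecting family of $k$-subspaces of an $n$-dimensional space is generated by a $t$-intersecting family of subspaces of dimension at most $s+t$, provided that $n\ge 2k+s+1$.
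We remove this condition by using flags as generators.
The remainder has the same exponent for all $n\ge 2k$, all $s$ and all fields, and the constant does not depend on $n$, $k$ or $t$.
We also prove the Hilton--Milner theorem for $n=2k$, for all $q$ and all $k\ge4$.
Both proofs rest on moment estimates for low-degree functions of a random subspace.
\end{abstract}

\maketitle

\section{Introduction}

Let $V=V(n,q)$ be a vector space of dimension $n$ over $\Fq$. Let $\m V_n^k$ be the set of its $k$-subspaces and $\gauss nk$ their number. A \emph{point} is a $1$-subspace, and $F^\perp\subset V^*$ is the annihilator of $F$. The letter $K$ denotes an absolute constant that may change from line to line, and $K_{q,h}$ may depend on $q$ and $h$.

A family $\ff\subset\m V_n^k$ is \emph{$t$-intersecting} if $\dim(F\cap F')\ge t$ for all $F,F'\in\ff$. For $t=1$ it is called \emph{intersecting}. By duality, it is enough to consider $n\ge 2k$.

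Ihringer and Kupavskii~\cite{IK} showed that large $t$-intersecting families have a low-dimensional description when $n>2k$. The closer $n$ is to $2k$, the coarser their description becomes, and they asked for a version that covers $n=2k$. The aim of this paper is to give a description of arbitrary precision for every $n\ge 2k$ (Theorem~\ref{thm:main}). We first recall what is known.

\subsection{The largest $t$-intersecting families.}
The following is due to Hsieh~\cite{Hsi}, Frankl and Wilson~\cite{FW} and Tanaka~\cite{Tan}.

\begin{Theorem}[EKR Theorem for Vector Spaces]\label{thm:ekr}
If $n\ge 2k$ and $\ff\subset\m V_n^k$ is $t$-intersecting, then $|\ff|\le\gauss{n-t}{k-t}$. The extremal families consist of all $k$-subspaces through a fixed $t$-subspace or, if $n=2k$, of all $k$-subspaces of a fixed $(2k-t)$-subspace.
\end{Theorem}

\subsection{Stability: Hilton--Milner-type results.}
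For a point $P$ in a $(k+1)$-subspace $Y$, put
\[
\m H(P,Y)=\{F\in\m V_n^k: P\subset F,\ \dim(F\cap Y)\ge2\}\cup\{F\in\m V_n^k: F\subset Y\}.
\]
For $n\ge 2k+1$, this is a largest intersecting family without a common point~\cite{BBCFMPS,WXZ}. Liu, Lv, Wang and Wen~\cite{LLWW} recently solved the corresponding problem for all $t$ and $n\ge 2k+1$.

For $n=2k$, the case $k=3$ is known~\cite{BBS,DeB}, and for $k\ge5$ Ihringer~\cite{Ihr} gave a bound that is asymptotically correct as $q\to\infty$. The exact answer is posed as an open problem in~\cite{IK}. We determine it.

\begin{Theorem}[Hilton--Milner Theorem for $n=2k$]\label{thm:hm}
Let $k\ge4$, and let $\ff\subset\m V_{2k}^k$ be an intersecting family whose members neither share a point nor lie in a common hyperplane. Then
\[
|\ff|\le\gauss{2k-1}{k-1}-q^{k(k-1)}+q^k .
\]
Equality holds only if $\ff$ or $\{F^\perp:F\in\ff\}$ has the form $\m H(P,Y)$.
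\end{Theorem}

\subsection{Low-dimensional structure.}
The main result of~\cite{IK} reads as follows.

\begin{Theorem}[Ihringer and Kupavskii]\label{thm:ik}
Let $s\ge0$, $k\ge s+t+1$ and $n\ge 2k+s+1$, and let $\ff\subset\m V_n^k$ be $t$-intersecting. There is a $t$-intersecting family of subspaces of dimension at most $s+t$ such that all but $Cq^{(k-t)(n-k)-(s+1)(n-k-t-s-1)}$ members of $\ff$ contain one of them. Here $C=O((\frac q{q-1})^{s})$ for $n\ge 2k+s+2$, and $C=O((\frac q{q-1})^{k-t})$ for $n=2k+s+1$.
\end{Theorem}

For $n\le 2k+s$ and large $k$ this statement is false, because of the second example in Theorem~\ref{thm:ekr} (see Section~\ref{sec:sharp}). So the generators must be able to express containment in a subspace as well.

A \emph{flag} of \emph{type} $(a,b)$ is a pair $(A,B)$ of subspaces with $A\subset B$, $\dim A=a$ and $\codim B=b$. Put
\[
\ff[A,B]=\{F\in\ff:A\subset F\subset B\},\qquad \ff[\m C]=\bigcup_{(A,B)\in\m C}\ff[A,B].
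\]
We call $\m V_n^k[A,B]$ an \emph{interval}. A family $\m C$ of flags is \emph{$t$-intersecting} if any two, possibly equal, flags $(A,B),(A',B')\in\m C$ satisfy
\[
\dim(A\cap A')\ge t\qquad\text{or}\qquad\dim(B+B')\le 2k-t .
\]
In that case $\m V_n^k[\m C]$ is $t$-intersecting.

\begin{Theorem}[Two-Sided Structure Theorem]\label{thm:main}
Let $k\ge t\ge1$, $n\ge 2k$ and $s\ge0$, and let $\ff\subset\m V_n^k$ be $t$-intersecting. There is a $t$-intersecting family $\m C$ of flags $(A,B)$ with $\dim A\le s+t$ and $\codim B\le s+t$ such that
\[
|\ff\setminus\ff[\m C]|\le Ke^{Ks/q}\,q^{(k-t)(n-k)-(s+1)(n-k-t-s-1)} .
\]
\end{Theorem}

If $n\ge 2k+s+1$, then $\dim(B+B')\le 2k-t$ is impossible, so every $B$ can be replaced by $V$. This gives Theorem~\ref{thm:ik} up to the value of $C$. For $n=2k+s+1$ our constant no longer grows with $k$, while for larger $n$ the explicit constant of~\cite{IK} is better than ours. The exponent in Theorem~\ref{thm:main} decreases with $s$ as long as $2s+2\le n-k-t$. We show in Section~\ref{sec:sharp} that it is optimal in this whole range, apart from the trivial case $s+t\ge k$.

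For $n=2k$ and $s=0$, any two flags of $\m C$ have the same $A$ of dimension $t$ or the same $B$ of codimension $t$. Hence one of the two is common to all flags, and we obtain the following.

\begin{Corollary}
If $\ff\subset\m V_{2k}^k$ is $t$-intersecting, then all but $Kq^{(k-t)(k-1)+1}$ of its members belong to one extremal family of Theorem~\ref{thm:ekr}.
\end{Corollary}

The closest two-sided results concern matrices, under the weaker assumption of one forbidden intersection. Ellis, Kindler and Lifshitz~\cite{EKL1} proved a junta approximation for fixed $t$, fixed precision and large dimension. Kelman, Lindzey and Sheinfeld~\cite{KLS} proved stability for families of nearly maximum size when $t$ is at most a small multiple of the dimension. Neither result identifies the order of the remainder. Flags also govern low-degree Boolean functions on $\m V_n^k$, as shown by Filmus and Ihringer~\cite{FI}.

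Our proof follows the outline of the spread approximation method of Kupavskii and Zakharov~\cite{KZ}, which was adapted to subspaces in~\cite{IK}. We replace peeling by an estimate for the average intersection of two large spread families. This calls for level inequalities of the kind proved in~\cite{KMS,EKL2,EvKL}, but with the exact dependence on the density. These inequalities are the main new ingredient.

Section~\ref{sec:gauss} collects standard facts, and Section~\ref{sec:mom} proves the level inequalities. Theorem~\ref{thm:main} is proved in Section~\ref{sec:spread} and Theorem~\ref{thm:hm} in Section~\ref{sec:hm}. Section~\ref{sec:fut} lists open problems.

\section{Gaussian coefficients and eigenvalues}\label{sec:gauss}

From now on $\ell=n-k$. We often use
\[
q^{k\ell}\le\gauss{k+\ell}{k}<4q^{k\ell},\qquad |\GL_\ell(q)|>q^{\ell^2}/4 .
\]
Exactly $q^{(k-a)(d-a)}\gauss{n-d}{k-a}$ of the $k$-subspaces meet a given $d$-subspace in a given $a$-subspace.

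Norms of functions on $\m V_n^k$ are taken with respect to the uniform probability measure. A function has \emph{degree at most $h$} if it is a linear combination of the indicators $1[E\subset F]$ with $\dim E\le h$. Let $f^{\le h}$ be the orthogonal projection of $f$ to these functions, and call $f^{=h}=f^{\le h}-f^{\le h-1}$ the \emph{level $h$} part of $f$. We quote two facts.

\begin{enumerate}
\item[(E1)] (\cite{Del,FW}) Let $h\le\min(k,\ell)$. For $E\in\m V_n^h$ put $f_h(E)=\E_F\,f(F)1[E\subset F]$. The map $f\mapsto f_h$ annihilates the levels above $h$ and preserves the others. For $f$ of level $e\le h$,
\[
\sum_E f_h(E)^2=q^{e(k-h)}\gauss{k-e}{h-e}\gauss{n-h-e}{k-h}\gauss nk^{-1}\|f\|_2^2 .
\]
\item[(E2)] (\cite{FW,GIM}) The bipartite graph that joins each $k$-subspace to its complements has normalized second singular value $q^{-n/2}$. For $n=2k$, the normalized eigenvalue of the disjointness graph on level $e$ is $(-1)^eq^{\binom e2-ek}$.
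\end{enumerate}

\begin{Lemma}\label{lem:mix}
Let $n=k_1+k_2$ and $h\le\min(k_1,k_2)$. Let $F\in\m V_n^{k_1}$ and $F'\in\m V_n^{k_2}$ be independent with densities $f$ and $f'$. Then
\[
\left|\E\gauss{\dim(F\cap F')}{h}-\gauss{k_1}h\gauss{k_2}h\gauss nh^{-1}\right|\le16\sum_{e=1}^hq^{-en/2}\|f^{=e}\|_2\|f'^{=e}\|_2 .
\]
\end{Lemma}

\begin{proof}
The expectation equals $\sum_Ef_h(E)f'_h(E)$, and level $0$ gives the main term. The factor in (E1) is at most $16q^{h(k_1-k_2)-ek_1}$ for $f$ and at most $16q^{h(k_2-k_1)-ek_2}$ for $f'$. Apply Cauchy--Schwarz on each level.
\end{proof}

For functions on $V$ we use the counting measure. Fix a non-trivial additive character $\chi$ of $\Fq$. Given a non-empty $\m G\subset\m V_n^k$, let $c(v)$ be the fraction of its members that contain $v\in V$, and $c^*(\phi)$ the fraction on which $\phi\in V^*$ vanishes. Let $\beta\le q^{-\ell}$ and $\beta^*\le q^{-k}$ be the means of $c$ and $c^*$ over non-zero arguments. The \emph{deviation} of $\m G$ is the function $c_0$ with $c_0(0)=0$ and $c_0(v)=c(v)-\beta$ for $v\ne0$. It has sum zero. Summing $\chi(\phi(v))$ over each member of $\m G$ gives
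\begin{equation}\label{eq:dual}
\sum_vc_0(v)\chi(\phi(v))=q^k\big(c^*(\phi)-\beta^*\big)\qquad(\phi\ne0).
\end{equation}

\section{Moments and level inequalities}\label{sec:mom}

Let $\gamma\colon V^h\to\mathbb R$ be invariant under the action of $\GL_h(q)$ on $V^h=\Fq^h\otimes V$. Let $\gamma_b$ be its unitary Fourier transform in the last $b$ variables. This is a function of $h-b$ vectors and $b$ covectors. We call $\gamma$ \emph{$(W,R)$-bounded} if the following hold for all $0\le b\le h$.
\begin{enumerate}
\item[(B1)] $\gamma_b$ vanishes unless its vectors are linearly independent and its covectors are linearly independent.
\item[(B2)] If any $i$ vectors and $i'$ covectors are fixed, then the sum of $|\gamma_b|^2$ over the remaining variables is at most $(q^\ell W)^{h-i-i'}R^{2i}(q^{\ell-k}R^2)^{i'}$.
\end{enumerate}

\begin{Lemma}\label{lem:mom}
Let $z\ge0$ be an integer, $R=q^r\ge1$ and $W\ge q^zR$. Let $\gamma$ be $(W,R)$-bounded, and put $g(F)=\sum_{\mathbf v\in F^h}\gamma(\mathbf v)$. For even $p\ge2$ and $N=hp$,
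\[
q^{-k\ell}\sum_{F\in\m V_n^k}g(F)^p\le\Gamma\,W^NR^{-z}\sum_{i\in\mathbb Z}q^{i(N-z-r-i)},
\]
where $\Gamma=K_{q,h}^p$ in general and $\Gamma=K$ for $h=1$.
\end{Lemma}

Step 3 below is a variant of the discrete Brascamp--Lieb inequality~\cite{CDKSY}, proved through the entropy duality of~\cite{CC}.

\begin{proof}
\step{Step 1: Expansion over subspaces of $\Fq^N$.}
Let $F$ be the kernel of a uniformly random linear map $V\to\Fq^\ell$. Each $k$-subspace occurs with probability at least $q^{-k\ell}/4$, so it suffices to bound $\E g(F)^p$. Split $\Fq^N$ into $p$ blocks $\Fq^h$, with projections $\pi_i$. For a subspace $C\subset\Fq^N$ put
\[
Z_C=\sum_{\mathbf v\in C\otimes V}\prod_{i=1}^p\gamma(\pi_i\mathbf v).
\]
Let $\omega_C\le q^{-\ell\dim C}$ be the probability that a random linear map $\Fq^N\to\Fq^\ell$ has kernel $C$. If $\mathbf v\in V^N$ has rank $a$, then $\mathbf v\in C\otimes V$ exactly when $C$ contains a certain $a$-subspace. The sum of $\omega_C$ over these $C$ is $q^{-\ell a}=\Pr[\mathbf v\in F^N]$. Therefore
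\begin{equation}\label{eq:exp}
\E g(F)^p=\sum_C\omega_CZ_C .
\end{equation}

\step{Step 2: Splitting $C$.}
Fix $C$ with $Z_C\ne0$. Choose a subspace $C_0\subset C$ that maximizes $\delta(Y)=2\dim Y-\sum_i\dim\pi_iY$. Put $E_i=\pi_iC_0$ and $E=\bigoplus E_i$. By maximality, $C\cap E=C_0$. Define
\[
C_1=C/C_0\subset\bigoplus_i\Fq^h/E_i,\qquad C_2=C_0^\perp\subset\bigoplus_iE_i^* .
\]
We keep the notation $\pi_i$ for the block projections, and claim that
\begin{equation}\label{eq:bl}
\sum_i\dim\pi_iY\ge2\dim Y\qquad\text{for all subspaces }Y\subset C_1\text{ and }Y\subset C_2 .
\end{equation}
For $Y=\tilde Y/C_0\subset C_1$, this says $\delta(\tilde Y)\le\delta(C_0)$. For $Y\subset C_2$, put $y=\sum_i\dim\pi_iY$ and $\tilde Y=C_0\cap\bigoplus_i(\pi_iY)^\perp$. The image of $C_0$ in $\bigoplus_i(\pi_iY)^*$ is annihilated by $Y$, so $\dim C_0/\tilde Y\le y-\dim Y$. Also $\sum_i\dim\pi_i\tilde Y\le\dim E-y$. Thus $0\ge\delta(\tilde Y)-\delta(C_0)\ge2\dim Y-y$, which proves \eqref{eq:bl}.

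Put $N_2=\dim E$ and $N_1=N-N_2$. For $j=1,2$, put $e_j=\dim C_j$ and $d_j=N_j-2e_j\ge0$. With $e=e_1+e_2$, we have $\dim C_0=e_2+d_2$ and $\dim C=e+d_2$. By invariance, we may assume that $E_i$ is spanned by the last $b_i$ coordinates of its block. Poisson summation on each coset of $C_0\otimes V$ gives
\[
|Z_C|\le q^{nd_2/2}Z,\qquad Z=\sum_{x\in(C_1\otimes V)\times(C_2\otimes V^*)}\prod_i|\gamma_{b_i}(\pi_ix)| .
\]

\step{Step 3: Bounding $Z$.}
Choose $x$ at random, with probability proportional to its summand in $Z$. View $x$ as a pair of linear maps $C_1^*\to V$ and $C_2^*\to V^*$. Consider the lattice of subspaces $Y=Y'\oplus Y''$ of $T=C_1^*\oplus C_2^*$ with $Y'\subset C_1^*$ and $Y''\subset C_2^*$. Let $H(Y)$ be the entropy of $x|_Y$, and put
\[
\kappa(Y)=\dim Y'\cdot\log\frac{q^\ell W}{R^2}+\dim Y''\cdot\log\frac{q^kW}{R^2},\qquad\psi=H-\kappa .
\]
Since $H$ is submodular and $\kappa$ is modular, $\psi$ is submodular.

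Let $P_i\subset T$ be spanned by the coordinates of block $i$. By (B1), these $h$ coordinates are independent. Applying \eqref{eq:bl} to the annihilators of $Y'$ and $Y''$ gives
\begin{equation}\label{eq:bl2}
\sum_i\dim(P_i+Y)/Y\ge2\dim T/Y .
\end{equation}
For $Y\subset P_i$, condition on $x|_Y$. After a change of basis in the block, (B2) and Jensen's inequality give
\[
\E\log|\gamma_{b_i}(\pi_ix)|^2+H(P_i)-H(Y)\le h\log(q^\ell W)-\kappa(Y).
\]
Let $Y_0$ minimize $\psi$, and use this with $Y=P_i\cap Y_0$. Since $\log Z=H(T)+\sum_i\E\log|\gamma_{b_i}(\pi_ix)|$, we get
\begin{align}
2\log Z\le{}&N\log(q^\ell W)+2\kappa(T)-\sum_i\kappa(P_i)\notag\\
&+2\psi(T)-\sum_i\big(\psi(P_i)-\psi(P_i\cap Y_0)\big).\label{eq:ent}
\end{align}

We show that the second line of \eqref{eq:ent} is at most $0$. Build a chain $Y_0\subsetneq Y_1\subsetneq\dots$ ending at $T$, where each $Y_a$ minimizes the slope
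\[
\theta_a=\frac{\psi(Y_a)-\psi(Y_{a-1})}{\dim Y_a/Y_{a-1}} .
\]
Then $0=:\theta_0\le\theta_1\le\theta_2\le\cdots$. By submodularity and the choice of $Y_a$,
\begin{align*}
\psi(P_i\cap Y_a)-\psi(P_i\cap Y_{a-1})&\ge\psi\big((P_i\cap Y_a)+Y_{a-1}\big)-\psi(Y_{a-1})\\
&\ge\theta_a\dim(P_i\cap Y_a)/(P_i\cap Y_{a-1}).
\end{align*}
Summing by parts,
\[
\psi(P_i)-\psi(P_i\cap Y_0)\ge\sum_a(\theta_a-\theta_{a-1})\dim(P_i+Y_{a-1})/Y_{a-1} .
\]
By \eqref{eq:bl2}, the sum of the right-hand sides over $i$ is at least $2(\psi(T)-\psi(Y_0))$. This is at least $2\psi(T)$, because $\psi(Y_0)\le\psi(0)=0$.

Hence \eqref{eq:ent} gives $Z^2\le(q^\ell W)^N\big(R^2/(q^\ell W)\big)^{d_1}\big(R^2/(q^kW)\big)^{d_2}$. In the resulting bound for $\omega_C|Z_C|$ the powers of $q$ cancel:
\[
\omega_C|Z_C|\le W^eR^{N-2e}.
\]

\step{Step 4: Counting the subspaces $C$.}
Fix $e$. Given $E$ and $e_1$, the subspace $C$ is determined by $C_1$, $C_2$ and a linear map $C_1\to E/C_0$. So the number of choices is at most
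\[
16q^{e_1(e_1+d_1)+e_2(e_2+d_2)+e_1e_2}=16q^{e(N-e)-\Delta},\qquad\Delta=e_1e_2+e_1d_2+e_2d_1 .
\]
There are at most $K_{q,h}^p$ pairs $(E,e_1)$.

For $h=1$ we claim that the sum of $q^{-\Delta}$ over these pairs is at most $K$. There are $2^N$ choices of $E$. Those with $N_1N_2=0$ contribute at most $2$. For the others, (B1) forces $e_1,e_2\ge1$, and
\[
\Delta=N-4+(e_1-2)(e_2-2)+(e_1-1)d_2+(e_2-1)d_1 .
\]
The terms with $e_1,e_2\ge2$ contribute at most $16\sum_{e_1}2^{-(e_1-2)(e_2-2)}\le64$. If $e_2=1$ and $d_2\ge1$, then $\Delta\ge N-3$, and these terms contribute at most $8$. If $e_2=1$ and $d_2=0$, then $N_2=2$ and $\Delta\ge N/2-1$, and these terms contribute at most $N^22^{1-N/2}\le K$. The case $e_1=1$ is symmetric.

Thus \eqref{eq:exp} is at most $\Gamma\sum_{e\le N/2}q^{e(N-e)}W^eR^{N-2e}$. As $W\ge q^{z+r}$, the term with $e=z+i$ is at most $W^NR^{-z}q^{i(N-z-r-i)}$.
\end{proof}

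\begin{Proposition}[Level-1 Inequality]\label{prop:one}
There is an absolute constant $K_1\ge4$ with the following property. Let $z\ge1$ be an integer and $R\ge1$. Suppose that $\m G\subset\m V_{k+\ell}^k$ satisfies $|\m G|>K_1q^{k\ell}R^{-z}$, and that $c(v)\le Rq^{-\ell}$ and $c^*(\phi)\le Rq^{-k}$ for all non-zero $v,\phi$. Then $\|c_0\|_2^2\le q^{z-\ell}R$.
\end{Proposition}

\begin{proof}
Suppose that $W:=q^\ell\|c_0\|_2^2>q^zR$. By \eqref{eq:dual}, the function $\gamma=q^\ell c_0$ is $(W,R)$-bounded with $h=1$. The average of $g$ over $\m G$ is $q^\ell\langle c,c_0\rangle=W$. Choose an even $p\ge2$ with $|p-z-\log_qR|\le1$. The series in Lemma~\ref{lem:mom} is then less than $4$. By convexity, $q^{-k\ell}|\m G|W^p\le KW^pR^{-z}$, which is a contradiction for large $K_1$.
\end{proof}

This suffices for Theorem~\ref{thm:main} when $q\ge3$. For $q=2$ we also need levels $2$ and $3$.

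\begin{Proposition}[Level-$h$ Inequality]\label{prop:h}
Let $z\ge0$ be an integer and $R\ge1$. Let $f\colon\m V_{k+\ell}^k\to[0,R^z]$ have average at most $R^{a+b}$ on every interval of type $(a,b)$ with $0\le a+b\le h$. Then $\|f^{\le h}\|_2^2\le K_{q,h}(q^zR)^h$.
\end{Proposition}

\begin{proof}
Put $W=q^zR$, write $V=U\oplus L$ with $\dim L=\ell$, and identify the complements of $L$ with the graphs of the maps $M\in\Omega=\mathrm{Hom}(U,L)$. The characters $\chi_\xi$ of $\Omega$ are indexed by $\xi\in U\otimes L^*$. Let $f^{(h)}$ be the part of the Fourier expansion of $f$ on tensors of rank $h$.

For subspaces $A\subset U$ and $\Phi\subset L^*$, a coset $X$ of the annihilator of $\m N=A\otimes L^*+U\otimes\Phi$ is a \emph{restriction of order} $\dim A+\dim\Phi$. It is a translate of a space of the same kind as $\Omega$. On $X$, the character $\chi_\xi$ becomes a multiple of the character indexed by the image of $\xi$ in $(U/A)\otimes(L^*/\Phi)$. The rank drops by at most the order of $X$.

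\smallskip\noindent
\emph{Claim.} Let $f\colon\Omega\to\mathbb R$ satisfy $|f|\le R^z$, and let $|f|$ have average at most $R^i$ on every restriction of order $i$, for $0\le i\le h$. Then for every such restriction $X$,
\begin{equation}\label{eq:claim}
\big\|(f^{(h)}|_X)^{(h-i)}\big\|_2^2\le K_{q,h}R^{2i}W^{h-i}.
\end{equation}
We use induction on $h$. The case $h=0$ is trivial.

\step{Step 1: The case $i\ge1$.}
We use an averaging operator from~\cite{EKL2,EvKL}. Transposing if necessary, assume that $X$ lies in a restriction $X_1$ that fixes $Mu$ for one vector $u\ne0$. Put $\m Ef(M)=\E f(M+y\otimes\eta)$, where $y\in L$ is uniform and $\eta\in U^*$ is uniform subject to $\eta(u)=1$.

The rank of $\xi$ drops on $X_1$ exactly when $u$ lies in the image of $\xi\colon L\to U$. In that case $\m E\chi_\xi=0$, and otherwise $\m E\chi_\xi=q^{-\operatorname{rank}\xi}\chi_\xi$. Hence $f'=(f-q^{h-1}\m Ef)|_{X_1}$ satisfies $f'^{(h-1)}=(f^{(h)}|_{X_1})^{(h-1)}$. As $\m E$ is an average of translations, $f'/((1+q^{h-1})R)$ satisfies the hypotheses for $h-1$. The rank $h$ part of $f^{(h)}|_{X_1}$ does not contribute to rank $h-i$ on $X$. So \eqref{eq:claim} follows from the induction hypothesis.

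\step{Step 2: The case $i=0$.}
Put $g=f^{(h)}$ and $\|g\|_2^2=\Lambda^2W^h$. We may assume that $\Lambda\ge1$. For $v_a=(u_a,y_a)\in U\oplus L$, define
\[
\gamma(v_1,\dots,v_h)=\sum_{\phi_1,\dots,\phi_h\in L^*}\hat g\Big(\sum_au_a\otimes\phi_a\Big)\chi\Big(\sum_a\phi_a(y_a)\Big).
\]
This function is real and $\GL_h(q)$-invariant. Its sum over all $h$-tuples from the graph of $M$ is $|\GL_h(q)|\,g(M)$. We show that $\gamma/(K_{q,h}\Lambda)$ is $(W,R)$-bounded.

Taking the Fourier transform in slot $a$, at the covector $(\eta_a,\phi_a)$, replaces the sum over $\phi_a$ by a sum over $u_a$. The phase becomes $\chi(-\eta_a(u_a))$, and a factor $q^{(\ell-k)/2}$ appears. Since $\hat g$ is supported on rank $h$, (B1) holds.

For (B2), fix vectors in the slots of a set $I$ and covectors in the slots of a set $J$. Let $S$ be the set of remaining slots. By Parseval's identity, the sum in (B2) equals
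\[
q^{\ell|S|+(\ell-k)|J|}\sum_{(u_a,\phi_a)_{a\in S}}\Big|\sum_{\phi_I,u_J}\hat g\Big(\sum_{a=1}^hu_a\otimes\phi_a\Big)\chi\Big(\sum_I\phi_a(y_a)-\sum_J\eta_a(u_a)\Big)\Big|^2 .
\]
We may assume that $A=\langle u_a:a\in I\rangle$ and $\Phi=\langle\phi_a:a\in J\rangle$ have dimensions $|I|$ and $|J|$. The linear map $(\phi_I,u_J)\mapsto\sum_{I\cup J}u_a\otimes\phi_a$ has image $\m N$ and a kernel of size $q^{|I||J|}$. If the phase is non-trivial on this kernel, then the inner sum vanishes. Otherwise the phase is a character $\xi\mapsto\chi_\xi(M_0)$ of $\m N$. The inner sum then has modulus $q^{|I||J|}|\widehat{g|_X}(\zeta)|$, where $X=M_0+\m N^\perp$ and $\zeta$ is the image of $\sum_Su_a\otimes\phi_a$ modulo $\m N$. This coefficient vanishes unless $\zeta$ has rank $|S|$, and each such $\zeta$ arises from at most $q^{h^2}$ tuples. So the sum in (B2) is at most
\[
K_{q,h}\,q^{\ell|S|+(\ell-k)|J|}\,\|(g|_X)^{(|S|)}\|_2^2 .
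\]
Step 1 (or the definition of $\Lambda$, if $I=J=\emptyset$) now gives (B2).

Take an even $p$ with $0<hp-z-\log_qR\le2h$. Lemma~\ref{lem:mom} yields $\|g\|_p\le K_{q,h}\Lambda W^hR^{-z/p}$. Since $\|f\|_1\le1$ and $|f|\le R^z$, H\"older's inequality gives
\[
\Lambda^2W^h=\langle f,g\rangle\le R^{z/p}\|g\|_p\le K_{q,h}\Lambda W^h .
\]
Thus $\Lambda\le K_{q,h}$, and the Claim is proved.

\step{Step 3: Back to $\m V_n^k$.}
A restriction of order $i$ makes up at least a quarter of an interval of type $(a,b)$ with $a+b=i$. So the Claim applies to $f/4$ on the complements of any $L$. On these complements, $G=f^{\le h}$ involves only ranks at most $h$. Let the subscript $L$ indicate norms and inner products there. Averaging over a uniformly random $L$,
\[
\|G\|_2^2=\E_L\langle f,G\rangle_L\le K_{q,h}W^{h/2}\,\E_L\|G\|_L\le K_{q,h}W^{h/2}\|G\|_2 .\qedhere
\]
\end{proof}

\section{Spreadness and approximation by flags}\label{sec:spread}

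\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $s+t\ge k$, take $\m C=\{(F,V):F\in\ff\}$. So assume that $s+t<k$, and put
\[
m=n-2k,\qquad j=s+t+1,\qquad w=\ell-t-2s-2 .
\]
For $q\ge8$, let $w_0=0$ and $\lambda=q/(q-7)$. For $q\le7$, let $w_0$ be a large absolute constant and $\lambda=2^{w_0}$.

We may assume that $w\ge w_0$. Indeed, $(s+1)(\ell-t-s-1)=((\ell-t)^2-w^2)/4$. If $w<w_0$, decrease $s$ until $w\in\{w_0,w_0+1\}$. This increases the power of $q$ in the bound by a factor of at most $q^{\lfloor(w_0+1)^2/4\rfloor}\le K$. If $s$ would become negative, then $\ell-t\le w_0+1$, and $\m C=\emptyset$ works by Theorem~\ref{thm:ekr}.

\step{Step 1: The procedure.}
Put $\lambda_i=\lambda$ for $1\le i\le s+2$ and $\lambda_i=(1-3q^{s+1-i})^{-1}$ for $i\ge s+3$. This sequence is non-increasing, $\lambda\le q^{w+1}$, and $\prod_i\lambda_i\le K\lambda^{s+2}\le Ke^{Ks/q}$. For a type $(a,b)$, put
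\[
z=j-\max(a,b),\qquad z^*=j-\min(a,b),\qquad\theta(a,b)=K_1\prod_{i=1}^z\frac{\lambda_i}{q^{z^*+w}},
\]
where the product is empty if $z\le0$.

Start with $\ff'=\ff$ and $\m C=\emptyset$. A flag of type $(a,b)$ with $a\le k$ and $b\le\ell$ is \emph{heavy} if
\[
\rho(A,B):=q^{-(k-a)(\ell-b)}|\ff'[A,B]|>\theta(a,b).
\]
While there is a heavy flag, choose one with $a+b$ maximal, add it to $\m C$, and delete its \emph{piece} $\m G=\ff'[A,B]$ from $\ff'$.

Since $\rho<4\le K_1$, every heavy flag has $z\ge1$, that is, $a,b\le s+t$. At the end $(0,V)$ is not heavy, so
\[
|\ff\setminus\ff[\m C]|\le q^{k\ell}\theta(0,0)\le Ke^{Ks/q}q^{k\ell-j(\ell-s-1)} .
\]
This is the bound in the theorem. It remains to show that $\m C$ is $t$-intersecting.

\step{Step 2: The pieces are spread.}
Fix a piece $\m G$ with flag $(A,B)$, and let $\rho$ refer to the moment at which it was chosen. Put $R=q^{z^*+w}/\lambda_z$. Then $R\ge q^{z^*-1}\ge1$ and
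\begin{equation}\label{eq:large}
\rho(A,B)>K_1R^{-z},\qquad q^zR=q^{\ell+t-a-b}/\lambda_z .
\end{equation}
Raising $a$ or $b$ by one multiplies $\theta$ by $R$ if $\max(a,b)$ grows, and by $q^z\le R$ otherwise. By monotonicity, every further such step also multiplies $\theta$ by at most $R$. No proper refinement of $(A,B)$ is heavy. Hence, if $A\subset A_1\subset B_1\subset B$ and $i=\dim A_1/A+\dim B/B_1$, then
\begin{equation}\label{eq:spread}
\rho(A_1,B_1)\le R^i\rho(A,B).
\end{equation}
For $i=1$, the exact ratios of $\theta$ give more. With $\varepsilon=\max(1/\lambda_z,q^{-w})$,
\begin{equation}\label{eq:deg}
c(v)\le\varepsilon q^{-s-1}\quad(v\notin A),\qquad c^*(\phi)\le\varepsilon q^{m-s-1}\quad(\phi\notin B^\perp).
\end{equation}

Regard $\m G$ as a family in $B/A$. In the rest of this proof, $c_0$ denotes its deviation, lifted to $B$ and extended by zero to $V$. Then
\[
c=\bar c+c_0,\qquad\bar c=(1-\beta)1_A+\beta1_B,\qquad\beta\le q^{b-\ell},\qquad\langle\bar c,c_0\rangle=0 .
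\]
By \eqref{eq:large} and \eqref{eq:spread}, Proposition~\ref{prop:one} applies in $B/A$. It gives
\begin{equation}\label{eq:c0}
\|c_0\|_2^2\le q^a\,q^{z-\ell+b}R=q^t/\lambda_z .
\end{equation}
For independent random $F,F'\in\m G$, we obtain
\[
q^t\le\E|F\cap F'|=\|c\|_2^2\le q^a+q^{b-m}+q^t/\lambda_z\le q^t\big(2q^{s+1-z}+1/\lambda_z\big).
\]
This fails for $z\ge s+3$. So every piece has $\lambda_z=\lambda$. In particular, $\varepsilon\le1$, and $\varepsilon=1/\lambda$ if $q\le7$.

\step{Step 3: Two pieces.}
Take two, possibly equal, pieces $\m G$ and $\m G'$, and mark the data of $\m G'$ with primes. Suppose that
\[
x:=\dim(A\cap A')\le t-1\qquad\text{and}\qquad y:=2k-\dim(B+B')\le t-1 .
\]
We have $q^t\le\langle c,c'\rangle$, and we estimate the parts of this inner product. First,
\[
\langle\bar c,\bar c'\rangle\le q^x+\beta\beta'|B\cap B'|+\beta'q^a+\beta q^{a'}\le q^x+q^y+2q^{t-2-w}.
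\]
Next, by \eqref{eq:deg} and by \eqref{eq:dual} in $B'/A'$, for all $v$ and $\phi$ we have
\[
|c_0'(v)|\le\varepsilon q^{-s-1},\qquad\Big|\sum_vc_0'(v)\chi(\phi(v))\Big|\le\varepsilon q^{\ell-s-1}.
\]
As $1_B$ is an average of characters,
\[
|\langle\bar c,c_0'\rangle|\le\varepsilon q^{a-s-1}+\beta\varepsilon q^{\ell-s-1}\le2\varepsilon q^{t-1}.
\]
The same bound holds for $\langle c_0,\bar c'\rangle$. Finally, $|\langle c_0,c_0'\rangle|\le q^t/\lambda$ by \eqref{eq:c0}. Altogether,
\[
1\le q^{x-t}+q^{y-t}+2q^{-2-w}+4\varepsilon/q+1/\lambda .
\]
For $q\ge8$, the right-hand side is at most $1-1/q+2/q^2<1$. For $q\le7$, it is at most $q^{x-t}+q^{y-t}+4/\lambda$. This is less than $1$ unless $q=2$ and $x=y=t-1$.

\step{Step 4: The case $q=2$ and $x=y=t-1$.}
We project both pieces to a common quotient and average over fibres, much as in~\cite{KLS}. Put
\[
D=B\cap B',\qquad E=(A\cap B')+(A'\cap B),\qquad\pi(F)=((F\cap D)+E)/E .
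\]
Call $F\in\m V_n^k[A,B]$ \emph{generic} if $F\cap E=A\cap B'$ and $F+D=B$. Define this symmetrically for $F'\in\m V_n^k[A',B']$.

We have $\dim B/D=b'-m-t+1$, and likewise for $B'$. So for generic $F$ and $F'$, the subspaces $\pi(F)$ and $\pi(F')$ have dimensions
\[
k_1=\ell+t-1-b'-\dim(A\cap B'),\qquad k_2=\ell+t-1-b-\dim(A'\cap B).
\]
Both are at least $w+1$, and $k_1+k_2=\dim D/E$. If $\pi(F)\cap\pi(F')=0$, then $F\cap F'\subset E$, so $F\cap F'=A\cap A'$ has dimension $t-1$. Therefore
\begin{equation}\label{eq:meet}
\pi(F)\cap\pi(F')\ne0\qquad\text{for all generic }F\in\m G,\ F'\in\m G' .
\end{equation}

A subspace $F\in\m V_n^k[A,B]$ is non-generic exactly when one of two events occurs. Either $F$ contains a vector of $(A'\cap B)\setminus A$, and there are fewer than $q^{s+1}$ such vectors modulo $A$. Or $F$ lies in a hyperplane of $B$ through $D$, and there are at most $q^{s+1-m}$ of these. By \eqref{eq:deg}, at least half of $\m G$ is generic.

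Now consider a subinterval $\m V_n^k[A_1,B_1]$ with $\dim A_1/A+\dim B/B_1\le3$ that has a generic member. The fraction of its members that are non-generic is at most
\[
q^{s+1-(\ell-b-3)}+q^{s+1-m-(k-a-3)}\le2^{3-w}\le\tfrac12 .
\]

Restrict $\pi$ to the generic members of $\m V_n^k[A,B]$. All its fibres have the same size, since the stabilizer of $A,B,D,E$ acts on $D/E$ as the full linear group. Consider an interval of type $(i,i')$ in $D/E$, given by $E\subset A_2\subset B_2\subset D$. Its preimage under $\pi$ is partitioned according to the flag
\[
\big(A+(F\cap A_2),\ F+B_2\big).
\]
This flag has type $(a+i,b+i')$. Its class consists of all generic members of its interval, because $(F+B_2)\cap D=B_2$.

Let $f$ be the density of $\pi(F)$, where $F$ is a random generic member of $\m G$. The family $\m G$ occupies at least a $\rho(A,B)/8$ fraction of the domain of $\pi$. By \eqref{eq:large}, $f\le2R^z$. By \eqref{eq:spread} and the last two paragraphs, $f$ has average at most $16R^{i+i'}$ on every interval of type $(i,i')$ with $i+i'\le3$. Apply Proposition~\ref{prop:h} to $f/16$, and likewise to $f'/16$. Since $k_1+k_2\ge2(\ell+t-1)-a-b-a'-b'$, it follows from \eqref{eq:large} that
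\[
q^{-e(k_1+k_2)/2}\|f^{=e}\|_2\|f'^{=e}\|_2\le K(q/\lambda)^e\qquad(e=1,2,3).
\]

Let $X=\dim(\pi(F)\cap\pi(F'))$ for independent random generic $F\in\m G$ and $F'\in\m G'$. By Lemma~\ref{lem:mix}, for $h\le3$ the expectation $\E\gauss Xh$ tends to $1/|\GL_h(2)|$ as $w_0\to\infty$, uniformly in all other parameters. Hence
\[
\E\left(1-\gauss X1+2\gauss X2-8\gauss X3\right)\longrightarrow1-1+\frac26-\frac8{168}=\frac27 .
\]
But $X\ge1$ by \eqref{eq:meet}, and then the expression in parentheses equals $-64\gauss{X-1}3\le0$. For large $w_0$ this is a contradiction, so $\m C$ is $t$-intersecting.
\end{proof}

\subsection{Sharpness}\label{sec:sharp}
Keep the notation $m,j,w$. Suppose that $j\le k$, $w\ge0$ and $q\ge4$. Write $V=U\oplus L$ with $\dim U=k$, and fix subspaces $U_0\subset U$ and $L_0\subset L$ of dimensions $j$ and $s+1$. Let $\m M$ consist of the graphs of all linear maps $U\to L$ that send $U_0$ into $L_0$. This is a subfamily of the example $\m K_{s+1}^{k,t}$ of~\cite{IK}. It is $t$-intersecting, and its size $q^{k\ell-j(\ell-s-1)}$ is exactly the power of $q$ in Theorem~\ref{thm:main}. It satisfies $c(v)\le q^{-s-1}$ and $c^*(\phi)\le q^{j-k}$ for non-zero $v,\phi$.

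Let $\m C$ be any non-empty $t$-intersecting family of flags with $a,b\le s+t$, and let $(A,B)\in\m C$. Every $F\in\m M[\m C]$ satisfies $\dim(F\cap A)\ge t$ or $\dim(F^\perp\cap B^\perp)\ge t+m$. By Markov's inequality,
\[
\frac{|\m M[\m C]|}{|\m M|}\le\frac{q^{t-1}}{q^t-1}+\frac{q^{t+m-1-w}}{q^{t+m}-1}\le\frac2{q-1}\le\frac23 .
\]
So at least a third of $\m M$ lies in the remainder, and the exponent cannot be improved.

Flags cannot be avoided when $m\le s$. The $k$-subspaces of a $(2k-t)$-subspace number at least $q^{k(k-t)}$. This exceeds the power of $q$ in Theorem~\ref{thm:ik} by the factor $q^{(s+1-m)(k-t-s-1)}$. By Markov's inequality again, a $t$-intersecting family of subspaces of dimension at most $s+t$ generates at most a $2q^{s+t-k}$ fraction of them.

\section{The Hilton--Milner theorem for $n=2k$}\label{sec:hm}

Here we need explicit constants, so we evaluate the expansion \eqref{eq:exp} directly for $p=4$.

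\begin{proof}[Proof of Theorem~\ref{thm:hm}]
Put
\[
Q=q^k,\qquad N=\gauss{2k-1}{k-1},\qquad\eta=q^{k(k-1)}/N,\qquad\sigma_0=1-\eta .
\]
Then $|\m V_{2k}^k|=(Q+1)N$ and $|\m H(P,Y)|=\sigma_0N+Q$. Suppose that $|\ff|=\sigma N\ge\sigma_0N+Q$, and that neither $\ff$ nor its dual is contained in any $\m H(P,Y)$. We derive a contradiction.

The product formula for $N$ gives $\eta\le(1-q^{-1})(1-q^{-2})$, so $q\sigma_0\ge1+q^{-1}-q^{-2}$. Moreover, $\sigma_0$ increases with $k$, since $1/\eta$ is the sum of $q^{-|\nu|}$ over the partitions $\nu$ in a $(k-1)\times k$ box. For $(q,k)=(2,4),(2,5),(3,4)$, it exceeds $0.653$, $0.683$ and $0.425$, respectively.

\step{Step 1: All degrees are small.}
Put $\mu=1/(2\sqrt q)$. We claim that $c(v)<\mu$ for all $v\ne0$. By duality, the same then holds for $c^*$.

Let a point $P$ lie in $xN$ members of $\ff$. The other members project to $k$-subspaces of $V/P$. There are two distinct images $G$ and $G'$, as otherwise $\ff\subset\m H(P,Y)$ for some $Y$. Exactly $\eta N$ subspaces of $V/P$ are complements of $G$. At least a $1/q$ fraction of these meet $G'$, because a random square matrix is singular with probability at least $1/q$. Hence
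\[
x\le x_1:=1-\eta(1+1/q).
\]
Each $k$-subspace of $V/P$ is the image of $Q$ members of $\m V_{2k}^k$, so the images have density at least $(\sigma-x)/Q$. The expander mixing lemma and (E2) in $V/P$ give $x(\sigma-x)/Q\le q^{1-2k}(1-x)$. Thus
\[
\varphi(x):=x(\sigma_0-x)-q^{1-k}(1-x)\le0 .
\]

We have $\varphi(x_1)>0$, since $x_1\ge2q^{-2}-q^{-4}>q^{2-k}(1+1/q)$. We also have $\varphi(\mu\sigma_0)>0$, which follows from
\[
(\sqrt q/2-1/4)(q\sigma_0)^2>1-\mu\sigma_0 .
\]
This inequality is clear for $q\ge7$. For $q=3,4,5$, the lower bounds on $\sigma_0$ above show that its left-hand side exceeds $1$. For $q=2$, the left-hand side exceeds $0.779$ and the right-hand side is below $0.77$. As $\varphi$ is concave, $x<\mu\sigma_0<\mu\sigma$, which proves the claim.

Let $\hat c_0$ be the unitary Fourier transform of $c_0$. By the claim and \eqref{eq:dual},
\[
|c_0|,\ |\hat c_0|\le\tau:=\mu-\frac1{Q+1}.
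\]

\step{Step 2: The first level is large.}
Put $\alpha=\sigma/(Q+1)$, $f=1_\ff/\alpha$ and $W_e=\|f^{=e}\|_2^2$. Let $\Sigma=1+W_1+W_2\le1/\alpha$. Since $\ff$ is intersecting, (E2) gives
\begin{equation}\label{eq:hoff}
0\ge1-\frac{W_1}Q+\frac{qW_2}{Q^2}-\frac{q^3}{Q^3}\Big(\frac1\alpha-\Sigma\Big).
\end{equation}
As $Q\ge q^4$ and $q\sigma>1+1/Q$, we get $W_1\ge Q-1$. Let $S=\|c_0\|_2^2/(q-1)$. By (E1) with $h=1$,
\begin{equation}\label{eq:S}
S=\frac{Q(Q-1)}{(Q+1)(Q^2-q)}\,W_1\ge1-\frac3Q .
\end{equation}

\step{Step 3: The fourth moment.}
Put $g(F)=\frac1{q-1}\sum_{v\in F}c_0(v)$. Its average over $\ff$ is $S$, and $g^2$ has degree at most $2$. Therefore
\[
S^4\le\langle f,g^2\rangle^2\le\Sigma\,\E g^4 .
\]
Let $\omega_a$ be the probability that a random $k$-subspace meets a fixed $4$-subspace in a given $a$-subspace. Then
\[
\omega_a=q^{(k-a)(4-a)}\gauss{2k-4}{k-a}\gauss{2k}k^{-1}.
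\]
We have $Q^2\omega_3=\omega_1\le\frac1{Q+1}$ and $\omega_2\le\frac1{Q(Q+1)}$. The argument for \eqref{eq:exp}, with $\gamma=c_0$, gives
\[
(q-1)^4\,\E g^4=\sum_{C\subset\Fq^4}\omega_{\dim C}Z_C .
\]
Since $c_0(0)=\hat c_0(0)=0$, we have $Z_C=0$ if $C$ or $C^\perp$ lies in a coordinate hyperplane. The remaining $C$ are as follows.
\begin{itemize}
\item There are $(q-1)^3$ of dimension $1$. Each has $Z_C=\sum c_0^4\le\tau^2(q-1)S$.
\item There are $(q-1)^3$ of dimension $3$. Each has $Z_C=Q^2\sum\hat c_0^4\le Q^2\tau^2(q-1)S$.
\item In dimension $2$, the four coordinates include no, one or two proportional pairs. The number of such $C$ is
\[
(q-1)^2\big((q-1)(q-2)+6(q-1)+3\big)=(q-1)^2(q^2+3q-1).
\]
The coordinates split into two bases of $C^*$, so $|Z_C|\le(q-1)^2S^2$ by Cauchy--Schwarz.
\end{itemize}
Consequently,
\begin{equation}\label{eq:four}
\frac1\alpha\ge\Sigma\ge\frac{S^3}{(q^2+3q-1)\omega_2S+2\omega_1\tau^2}.
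\end{equation}

\step{Step 4: The case $(q,k)\ne(2,4)$.}
By \eqref{eq:S} and \eqref{eq:four},
\[
\sigma\le\frac{q^2+3q-1}{Q(1-3/Q)^2}+\frac1{2q(1-3/Q)^3}.
\]
The right-hand side is less than $0.68$ for $q=2$ and $k\ge5$, less than $0.42$ for $q=3$, and less than $1/q$ for $q\ge4$. In each case this contradicts $\sigma>\sigma_0$.

\step{Step 5: The case $(q,k)=(2,4)$.}
Here $\gauss84=200787$ and $|\ff|\ge7731$, so $1/\alpha<26$. Also $\tau<0.295$, $\omega_1=7680/200787$ and $\omega_2=560/200787$. Now \eqref{eq:hoff}, \eqref{eq:S} and \eqref{eq:four} give
\[
36W_1\ge482+5\Sigma,\qquad S=\frac{120}{2159}W_1,\qquad\Sigma\ge\frac{200787\,S^3}{5040S+1337}.
\]
The last expression increases with $S$. From $\Sigma\ge1+W_1$ we get $31W_1\ge487$. Hence $S>0.873$ and $\Sigma>23.2$. Substituting this back gives $36W_1>598$, so $S>0.923$ and $\Sigma>26.3$. This contradicts $\Sigma\le1/\alpha<26$.
\end{proof}

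\section{Future work}\label{sec:fut}

\subsection*{The constant}
We do not know whether $Ke^{Ks/q}$ in Theorem~\ref{thm:main} can be replaced by an absolute constant when $s$ is much larger than $q$. The same question is open for Theorem~\ref{thm:ik}. In our proof the loss comes only from the margin $\lambda$. Removing it seems to require a description of the families for which Proposition~\ref{prop:one} is nearly tight.

\subsection*{Larger $s$}
For $2s+2>n-k-t$, Theorem~\ref{thm:main} says no more than it does for smaller $s$. We do not know the true order of the remainder there.

\subsection*{Hilton--Milner for $n=2k$ and $t\ge2$}
The exact analogue of Theorem~\ref{thm:hm} for $t\ge2$ is not proved here. Theorem~\ref{thm:main} with $s=1$ is a natural starting point when $q^{k-t}$ is large.

\begin{thebibliography}{99}

\bibitem{BBCFMPS} A. Blokhuis, A. E. Brouwer, A. Chowdhury, P. Frankl, T. Mussche, B. Patk\'os and T. Sz\H{o}nyi, A Hilton--Milner theorem for vector spaces, \emph{Electron. J. Combin.} 17 (2010), R71.

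\bibitem{BBS} A. Blokhuis, A. E. Brouwer and T. Sz\H{o}nyi, On the chromatic number of $q$-Kneser graphs, \emph{Des. Codes Cryptogr.} 65 (2012).

\bibitem{CC} E. Carlen and D. Cordero-Erausquin, Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities, \emph{Geom. Funct. Anal.} 19 (2009).

\bibitem{CDKSY} M. Christ, J. Demmel, N. Knight, T. Scanlon and K. Yelick, On H\"older--Brascamp--Lieb inequalities for torsion-free discrete Abelian groups, preprint, 2015.

\bibitem{DeB} M. De Boeck, The largest Erd\H{o}s--Ko--Rado sets of planes in finite projective and finite classical polar spaces, \emph{Des. Codes Cryptogr.} 72 (2014).

\bibitem{Del} P. Delsarte, Association schemes and $t$-designs in regular semilattices, \emph{J. Combin. Theory Ser. A} 20 (1976).

\bibitem{EKL1} D. Ellis, G. Kindler and N. Lifshitz, Forbidden intersection problems for families of linear maps, arXiv:2208.04674.

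\bibitem{EKL2} D. Ellis, G. Kindler and N. Lifshitz, An analogue of Bonami's lemma for functions on spaces of linear maps, and 2-2 games, \emph{Proc. STOC} 2023.

\bibitem{EvKL} S. Evra, G. Kindler and N. Lifshitz, Polynomial Bogolyubov for special linear groups via tensor rank, arXiv:2404.00641.

\bibitem{FI} Y. Filmus and F. Ihringer, The structure of low degree Boolean functions on Grassmann graphs, arXiv:2612.11396.

\bibitem{FW} P. Frankl and R. M. Wilson, The Erd\H{o}s--Ko--Rado theorem for vector spaces, \emph{J. Combin. Theory Ser. A} 43 (1986).

\bibitem{GIM} S. P. Glasby, F. Ihringer and S. Mattheus, The proportion of non-degenerate complementary subspaces in classical spaces, \emph{Des. Codes Cryptogr.} 91 (2023).

\bibitem{Hsi} W. N. Hsieh, Intersection theorems for systems of finite vector spaces, \emph{Discrete Math.} 12 (1975).

\bibitem{Ihr} F. Ihringer, The chromatic number of the $q$-Kneser graph for large $q$, \emph{Electron. J. Combin.} 26 (2019).

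\bibitem{IK} F. Ihringer and A. Kupavskii, Structure of $t$-intersecting families of vector spaces, arXiv:2605.02698.

\bibitem{KLS} E. Kelman, N. Lindzey and O. Sheinfeld, Forbidden intersection theorems for matrix spaces, arXiv:2606.12380.

\bibitem{KMS} S. Khot, D. Minzer and M. Safra, Pseudorandom sets in Grassmann graph have near-perfect expansion, \emph{Ann. of Math.} 198 (2023).

\bibitem{KZ} A. Kupavskii and D. Zakharov, Spread approximations for forbidden intersections problems, \emph{Adv. Math.} 445 (2024).

\bibitem{LLWW} D. Liu, B. Lv, K. Wang and J. Wen, The complete nontrivial-intersection theorem for vector spaces, arXiv:2610.04270.

\bibitem{Tan} H. Tanaka, Classification of subsets with minimal width and dual width in Grassmann, bilinear forms and dual polar graphs, \emph{J. Combin. Theory Ser. A} 113 (2006).

\bibitem{WXZ} J. Wang, A. Xu and H. Zhang, A Kruskal--Katona-type result and applications, \emph{Discrete Math.} 346 (2023).

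\end{thebibliography}

\end{document}
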